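\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
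\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\spanQ}{\operatorname{span}_{\Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dom}{\sigma_{\rm dom}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\title{Resonant signals of linear flows on $\R^d$\\ are never Benford}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A non-zero signal of a linear flow on $\R^d$ is shown to obey Benford's Law
if and only if its own dominant exponents are exponentially nonresonant.
Nothing is assumed about the flow, and no exceptional observables occur. The
result contains the known characterizations for all and for almost all
observables, and it confirms a conjecture of Berger in every dimension. An
analogous criterion is obtained for real linear recurrence sequences, and a
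conjecture of Berger and Eshun on images of Haar measure is proved.
\end{abstract}

{\small
\noindent{\bf Keywords.} Benford function, linear flow, exponentially
nonresonant set, uniform distribution mod $1$, linear difference system,
constant term.

\noindent{\bf MSC2020.} 11K06, 34A30, 37A44, 39A45, 11B37.}

\section{Introduction}

Let $\phi_t=e^{tA}$ be a linear flow on $X=\R^d$, and let $H$ be a
\emph{linear observable}, that is, a linear functional on the space $\cL(X)$
of linear maps of $X$. The \emph{signal} $f=H(\phi_\bullet)$ has the form
\begin{equation}\label{eq:f}
f(t)=\sum\nolimits_{z}P_z(t)e^{zt},
\end{equation}
with finitely many distinct $z\in\C$ and polynomials $P_z$. Conversely, every
real-valued function of this form is a signal of some linear flow. The
purpose of this article is to determine exactly which signals obey
\emph{Benford's Law} (BL). In its best-known form, BL requires the leading
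decimal digit of $f(t)$ to equal $\ell$ for a proportion
$\log_{10}(1+\ell^{-1})$ of all times; see \cite{BHbook,BHsurvey} for
background.

Sufficient conditions have been available for some time; e.g., see
\cite{B05}. The most precise results are due to Berger \cite{B15}, and they
build on the discrete-time theory of Berger and Eshun \cite{BE}. By
\cite[Thm.3.2]{B15}, \emph{all} non-zero signals of $\phi$ obey BL in base
$b$ if and only if the spectrum of $A$ has an arithmetic property called
exponential $b$-nonresonance. By \cite[Thm.3.11]{B15}, \emph{almost all}
signals do so if and only if the dominant part of the spectrum has this
property. In the presence of a resonance these theorems produce some signals
that violate BL, but they do not say whether a given signal is among them.
It is conjectured in \cite[Rem.3.17]{B15}, and noted there to be true for
$d\le4$, that a resonant dominant spectrum makes almost all signals violate
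BL. A related conjecture from \cite{BE} is recorded in \cite[Rem.2.6]{B15}.

The main result below, Theorem \ref{thm:main}, settles the question for each
signal individually: $f\ne0$ obeys BL in base $b$ if and only if the
exponents that dominate in (\ref{eq:f}) form an exponentially
$b$-nonresonant set. For instance, with $\beta=\pi/\ln10$ and
$c\in\R^4\setminus\{0\}$, the signal
\begin{equation}\label{eq:ex}
e^t\Bigl(c_0+c_1\cos\beta t+c_2\cos\sqrt2\,\beta t
+c_3\cos(1+\sqrt2)\beta t\Bigr)
\end{equation}
obeys BL in base $10$ precisely if $c_1=c_2c_3=0$.

The sufficiency of nonresonance is essentially contained in \cite{B15}. What
is new is its necessity, for all coefficients. This amounts to showing that
certain integrals over a torus, the Fourier coefficients of the limiting
distribution, cannot all vanish. These integrals are values, along a complex
line, of a function of two variables that satisfies a system of linear
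difference equations. It is shown that vanishing along the line forces a
linear relation in both variables. At integer points the function is the
constant term of a Laurent polynomial, and there the relation can be refuted
by reduction modulo a prime.

Section \ref{sec2} collects definitions and states two theorems on images of
Haar measure. Section \ref{sec3} derives from the first of them the
characterization of BL, in continuous as well as discrete time. Section
\ref{sec4} establishes the lifting theorem for difference systems, and
Section \ref{sec5} uses it to prove the two theorems of Section \ref{sec2}.

\section{Definitions and tools}\label{sec2}

Write $\N=\{1,2,\ldots\}$, $\Z^+=\N\cup\{0\}$, $\T^L=\R^L/\Z^L$, and
$e(y)=e^{2\pi\imath y}$. Integrals over $\T^L$ refer to the Haar probability
measure $\lambda_{\T^L}$, and logarithms of $0$ are set equal to $0$. A
\emph{base} is an integer $b\ge2$. For $y\ne0$, the significand $S_b(y)$ is
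the unique element of $[1,b)\cap|y|b^{\Z}$, and $S_b(0)=0$.

\begin{defn}
A measurable function $f:\R^+\to\R$ is \emph{$b$-Benford} if, for each
$s\in[1,b)$, the set $\{t:S_b(f(t))\le s\}$ has asymptotic density
$\log_bs$. The same definition, with density in $\N$, applies to sequences
$f:\N\to\R$.
\end{defn}

\begin{prop}[{\cite[Thm.1]{Dia}, \cite[Thms.I.2.1, I.9.2]{KN}}]\label{prop:weyl}
A function $f$ is $b$-Benford if and only if
$\frac1T\int_0^Te\bigl(n\log_b|f(t)|\bigr)\,{\rm d}t\to0$ as $T\to\infty$,
for every $n\in\N$. The same holds for sequences, with a sum in place of the
integral.
\end{prop}

Only finite sets symmetric about the real axis are needed here. For these,
the following agrees with the original definition, by \cite[Lem.2.11]{B15}.

\begin{defn}
A finite set $\cZ=\overline{\cZ}\subset\C$ is \emph{exponentially
$b$-resonant} if
$$
\Re z\in\spanQ\Bigl\{\frac{\ln b}{\pi}\Im w: w\in\cZ,\ \Re w=\Re z\Bigr\}
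$$
for some $z\in\cZ$, and \emph{exponentially $b$-nonresonant} otherwise.
\end{defn}

By a \emph{pair} $(F,p)$ is meant a non-zero real-valued trigonometric
polynomial $F(x)=\sum_{a\in\Z^L}\widehat F(a)e(a\cdot x)$ together with a
vector $p\in\Z^L$. The pair is \emph{resonant} if
$p\in\spanQ\{a:\widehat F(a)\ne0\}$. Given $\alpha\in\R\setminus\{0\}$, let
$$
W_n(F,p)=\int_{\T^L}e\bigl(n(p\cdot x+\alpha\ln|F(x)|)\bigr)\,{\rm d}x
\qquad\forall n\in\N\,.
$$
Thus $x\mapsto p\cdot x+\alpha\ln|F(x)|$ mod $1$ carries $\lambda_{\T^L}$ to
$\lambda_\T$ exactly if all $W_n(F,p)$ vanish. The next theorem is the key
to everything in Section \ref{sec3}.

\begin{theorem}\label{thm:key}
Let $\alpha\in\R$, and assume that $\pi\alpha$ is transcendental. For pairs
$(F_1,p_1),\ldots,(F_J,p_J)$ the following are equivalent:
\begin{enumerate}
\item None of the pairs is resonant;
\item $\sum_{j=1}^JW_n(F_j,p_j)=0$ for all sufficiently large $n$.
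\end{enumerate}
If {\rm (i)} holds then $W_n(F_j,p_j)=0$ for all $j$ and $n$.
\end{theorem}

The last assertion, and hence (i)$\Rightarrow$(ii), is immediate for every
$\alpha$. Indeed, if $(F,p)$ is not resonant then $F$ is invariant under
translation by all multiples of some $v\in\R^L$ with $p\cdot v=1$, so that
$W_n=e(ny)W_n$ for all real $y$. Note also that $\pi/\ln b$ is transcendental
by the Gel'fond--Schneider Theorem \cite[Thm.1.4]{Wald}. Theorem
\ref{thm:key} therefore applies whenever $\alpha$ is a non-zero rational
multiple of $1/\ln b$.

For sums of cosines no condition on $\alpha$ is required. The following is
the conjecture of Berger and Eshun, in the form stated in
\cite[Rem.2.6]{B15}. That the image differs from $\lambda_\T$ for
\emph{some} $u$ is proved in \cite{BE}.

\begin{theorem}\label{thm:cos}
Let $p\in\Z^L$, $\alpha\in\R\setminus\{0\}$, and $u\in\R^L\setminus\{0\}$.
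The map
$$
x\mapsto p\cdot x+\alpha\ln\bigl|u_1\cos(2\pi x_1)+\ldots
+u_L\cos(2\pi x_L)\bigr|\quad{\rm mod}\ 1
$$
carries $\lambda_{\T^L}$ to $\lambda_\T$ if and only if
$\prod_{j:p_j\ne0}u_j=0$.
\end{theorem}

Both theorems are proved in Section \ref{sec5}. The proof of Theorem
\ref{thm:key} relies on the following result of Duistermaat and van der
Kallen, in which $\CT$ denotes the constant term.

\begin{prop}[{\cite{DvdK}}]\label{prop:DvdK}
Let $G\ne0$ be a Laurent polynomial over $\C$ in $L$ variables whose Newton
polytope contains $0$. Then $\CT(G^n)\ne0$ for some $n\in\N$, and hence
(consider powers of $G$) for infinitely many $n$.
\end{prop}

The numbers $W_n$ are linked to BL by a routine computation.

\begin{lem}\label{lem:avg}
Let $(F,p)$ be a pair and $\beta\in\R$. Assume that $\theta\in\R^L$ has
$\Q$-independent entries and that $\varepsilon$ is measurable with
$\lim_{t\to\infty}\varepsilon(t)=0$. Put
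$g(t)=t\,p\cdot\theta+\beta\ln t+\alpha\ln|F(t\theta)+\varepsilon(t)|$.
Then, for each $n\in\N$,
$$
\frac1T\int_0^Te\bigl(ng(t)\bigr)\,{\rm d}t
=\frac{e(n\beta\ln T)}{1+2\pi\imath n\beta}\,W_n(F,p)+o(1)
\quad\mbox{as }T\to\infty\,.
$$
If $1,\theta_1,\ldots,\theta_L$ are $\Q$-independent then the same holds for
$\frac1T\sum_{t=1}^Te\bigl(ng(t)\bigr)$.
\end{lem}

\begin{proof}
The zero set of $F$ is a closed nullset, so the integrand defining $W_n$ is
Riemann integrable. For $\beta=0$ and $\varepsilon=0$ the claim thus follows
from the equidistribution of $t\theta$ in $\T^L$. The upper density of
$\{t:|F(t\theta)|\le\delta\}$ tends to $0$ with $\delta$, and off this set
the effect of $\varepsilon$ is $o(1)$. This covers $\beta=0$. Integration
or summation by parts then gives the general case.
\end{proof}

\section{Characterizing BL for individual signals}\label{sec3}

Call (\ref{eq:f}) an \emph{exponential polynomial}. If $f\ne0$, let $(r,k)$
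be the lexicographically largest of the pairs $(\Re z,\deg P_z)$ with
$P_z\ne0$, and define the \emph{dominant spectrum of $f$} as
$$
\dom(f)=\{z:\Re z=r,\ \deg P_z=k\}\,.
$$
For real-valued $f$ this set is symmetric about the real axis. The main
result of this article reads as follows.

\begin{theorem}\label{thm:main}
Let $b\in\N\setminus\{1\}$, and let $f\ne0$ be a real-valued exponential
polynomial, e.g., any non-zero signal of a linear flow. The following are
equivalent:
\begin{enumerate}
\item The set $\dom(f)$ is exponentially $b$-nonresonant;
\item $f$ is $b$-Benford;
\item $|f|^\rho$ is $b$-Benford for some rational $\rho>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show, for each rational $\rho>0$, that $|f|^\rho$ is
$b$-Benford if and only if (i) holds. Choose $\theta\in\R^L$ with
$\Q$-independent entries such that
$$
\frac{\rho r}{\ln b}=p\cdot\theta\,,\qquad
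\frac{\Im z}{2\pi}=a_z\cdot\theta\quad\forall z\in\dom(f)\,,
$$
with $p,a_z\in\Z^L$. Let $c_z$ be the leading coefficient of $P_z$, and put
$F(x)=\sum_{z\in\dom(f)}c_ze(a_z\cdot x)$. Then $F$ is real-valued and
non-zero, and $f(t)=e^{rt}t^k\bigl(F(t\theta)+o(1)\bigr)$. Since
$a\mapsto a\cdot\theta$ is one-to-one on $\Q^L$, the pair $(F,p)$ is resonant
exactly if (i) fails.

Apply Lemma \ref{lem:avg} with $\alpha=\rho/\ln b$ and $\beta=k\alpha$; the
zeros of $f$ are countable and do not matter. Together with Proposition
\ref{prop:weyl} this shows that $|f|^\rho$ is $b$-Benford exactly if
$W_n(F,p)=0$ for all $n$. By Theorem \ref{thm:key}, the latter is equivalent
to (i).
\end{proof}

For a linear flow $\phi$ with generator $A$, let $\dom(\phi)$ consist of
those eigenvalues of $A$ with maximal real part whose largest Jordan block
has maximal size among such eigenvalues. The next statement sharpens
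\cite[Thm.3.11]{B15} and proves the conjecture in \cite[Rem.3.17]{B15}.

\begin{cor}\label{cor:zeroone}
Let $\phi$ be a linear flow on $\R^d$. There is a finite union $\cN$ of
proper subspaces of the space of linear observables such that, for every
base $b$ and every $H\notin\cN$, the signal $H(\phi_\bullet)$ is $b$-Benford
if and only if $\dom(\phi)$ is exponentially $b$-nonresonant. In particular,
if $\dom(\phi)$ is exponentially $b$-resonant then
$\{H:H(\phi_\bullet)\mbox{ is $b$-Benford}\}$ is a nowhere dense nullset.
\end{cor}

\begin{proof}
Let $E_z$ be the spectral projections of the complexification of $A$, and
extend $H$ to be $\C$-linear. Then
$$
H(\phi_t)=\sum\nolimits_z\sum\nolimits_{j\ge0}\frac{t^j}{j!}\,e^{zt}\,
H\bigl((A-z)^jE_z\bigr)\,.
$$
Let $k+1$ be the size of the largest Jordan block for $z\in\dom(\phi)$. Then
$(A-z)^kE_z\ne0$, so $\{H:H((A-z)^kE_z)=0\}$ is a proper subspace. If $H$
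lies in none of these subspaces then
$\dom\bigl(H(\phi_\bullet)\bigr)=\dom(\phi)$, and Theorem \ref{thm:main}
applies.
\end{proof}

\begin{rem}
(i) Theorem \ref{thm:main} also contains \cite[Thm.3.2]{B15}. Symmetric
subsets of an exponentially nonresonant set are exponentially nonresonant.
If instead the spectrum of $A$ is exponentially resonant, then so is its
intersection with some vertical line, and by \cite[Lem.3.1]{B15} this
intersection is the dominant spectrum of a signal.

(ii) If $h$ is any real polynomial on $\cL(X)$ then $h(\phi_\bullet)$ is an
exponential polynomial. So is $|\phi_\bullet x|^2$, for every $x\in X$ and
every norm $|\cdot|$ induced by an inner product. Theorem \ref{thm:main}
therefore decides BL for polynomial observables and, via (iii), for
Euclidean norms of solutions.
\end{rem}

\begin{example}
For (\ref{eq:ex}) and $b=10$, resonance means that $1$ is a rational
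combination of those among the numbers $1,\sqrt2,1+\sqrt2$ whose coefficient
$c_1,c_2,c_3$, respectively, is non-zero. This happens exactly if $c_1\ne0$
or $c_2c_3\ne0$, which confirms the claim in the Introduction.
\end{example}

In discrete time, different residue classes may have different limiting
distributions, and these could conceivably average out to BL. They never do.
Let $f:\N\to\R$ be a linear recurrence sequence, so that
$f(t)=\sum_{z\in\cZ}P_z(t)z^t$ for large $t$, with a finite set
$\cZ\subset\C\setminus\{0\}$. Fix $N\in\N$ such that the numbers
$\frac{N}{2\pi}\arg z$ and $N\log_b|z|$, $z\in\cZ$, generate a torsion-free
subgroup of $\T$. For $0\le j<N$ write
$f(Nt+j)=\sum_wP_{j,w}(t)w^t$ with distinct numbers $w$ of the form $z^N$.
Let $\cZ_j$ be the set of those $w$ with $P_{j,w}\ne0$ for which
$(|w|,\deg P_{j,w})$ is lexicographically largest, and denote this largest
value by $(r_j,k_j)$.

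\begin{theorem}\label{thm:disc}
Let $b\in\N\setminus\{1\}$. For each real linear recurrence sequence $f$ the
following are equivalent:
\begin{enumerate}
\item For every $0\le j<N$, the set $\cZ_j$ is non-empty and
$$\log_br_j\notin\spanQ\bigl(\{1\}\cup\{\tfrac1{2\pi}\arg w:w\in\cZ_j\}\bigr)\,;$$
\item $f$ is $b$-Benford.
\end{enumerate}
\end{theorem}

\begin{proof}
If some $\cZ_j$ is empty then $f$ vanishes on a set of positive density, and
(i) and (ii) both fail. Otherwise choose $\theta$ such that
$1,\theta_1,\ldots,\theta_L$ are $\Q$-independent and
$\theta_1,\ldots,\theta_L$ generate, mod $1$, a group containing the one
above. Then $\log_br_j=p_j\cdot\theta$ mod $1$ and
$f(Nt+j)=r_j^tt^{k_j}\bigl(F_j(t\theta)+o(1)\bigr)$ for suitable pairs
$(F_j,p_j)$. Condition (i) says that none of these pairs is resonant.

By Lemma \ref{lem:avg} with $\alpha=1/\ln b$, the average of
$e(n\log_b|f|)$ over the first $NT$ terms is
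$$
\frac1N\sum\nolimits_j\frac{e(n\alpha k_j\ln T)}{1+2\pi\imath n\alpha k_j}\,
W_n(F_j,p_j)+o(1)\,.
$$
The sum is a trigonometric polynomial in $\ln T$, and
$\ln(T+1)-\ln T\to0$. Hence it tends to $0$ if and only if
$\sum_{j:k_j=k}W_n(F_j,p_j)=0$ for every $k$. By Theorem \ref{thm:key}, this
holds for all $n$ exactly if (i) holds.
\end{proof}

\section{Lifting a relation from a line to the plane}\label{sec4}

This section is independent of the previous ones and has its own notation.
Fix $\kappa\in\C$ with $\Im\kappa>0$. For $w=(m,s)\in\C^2$ let
$$
\xi=\xi(w)=s-\kappa m\,,\qquad\eta=1/m\,,\qquad\Lambda=\{w:\xi(w)=0\}\,.
$$
Functions of $w$ are often viewed as functions of $(m,\xi)$ or
$(\eta,\xi)$. Elements of $\Z^2$ are written $\gamma=(i,j)$. The set
$\xi(\Z^2)$ is a lattice in $\C$, and $\Omega=\xi\bigl((-2,2)^2\bigr)$ is an
open parallelogram. For $m_0\in\C$ put
$$
\cD(m_0)=\{w:m\in m_0+\Z^+,\ \xi\in\Omega\}\,.
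$$
Let $\cR$ be the ring of rational functions of $w$ that, when expressed in
$\eta$ and $\eta\xi$, are regular at $(0,0)$. This is the local ring of the
projective plane at the point at infinity of $\Lambda$, and it is invariant
under translations. For bounded $\xi$, each $a\in\cR$ is holomorphic in
$(\eta,\xi)$ near $\eta=0$. Its Taylor coefficients in $\eta$ are
polynomials in $\xi$, the first being a constant $a(\infty)$.

Let $\cE$ be the integral domain of complex exponential polynomials in
$\xi$. Two elementary facts are used repeatedly.
\begin{itemize}
\item[(E1)] If $g$ is a vector-valued entire function of exponential type
with $g(\xi+1)=Ug(\xi)$ for an invertible $U$, then $g$ is an exponential
polynomial. Indeed, $e^{-\xi\log U}g$ is a trigonometric polynomial.
\item[(E2)] No non-zero element of $\cE$ vanishes on all of $\xi(\Z^2)$, by
Jensen's formula.
\end{itemize}

A \emph{system} consists of a row $\omega\in\cR^{1\times r}$ and matrices
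$A_\gamma\in GL_r(\cR)$ with
$A_{\gamma+\gamma'}(w)=A_{\gamma'}(w+\gamma)A_\gamma(w)$ for all
$\gamma,\gamma'\in\Z^2$. The form of the following theorem is suggested by
Beukers' lifting theorem for $E$-functions \cite{Beu}, though the proof is
of a different nature.

\begin{theorem}\label{thm:lift}
Let $(\omega,A_\gamma)$ be a system, and $m_0\in\N$ large. Assume that
$y:\cD(m_0)\to\C^r$ is holomorphic in $s$, grows at most exponentially in
$m$, and satisfies $y(w+\gamma)=A_\gamma(w)y(w)$ whenever
$w,w+\gamma\in\cD(m_0)$. If $\omega y=0$ on $\cD(m_0)\cap\Lambda$, then there
exist $\ell\in\cE[m]^{1\times r}$ and $Q\in\C[m]\setminus\{0\}$ such that
$$
\ell=Q\omega\ \mbox{ on }\Lambda\,,\qquad
\ell y=0\ \mbox{ on }\cD(m_1)\mbox{ for some }m_1\in\N\,.
$$
\end{theorem}

If $\omega$ vanishes on $\Lambda$ then $\ell=0$ will do, so assume from now
on that it does not. The plan is to construct an invariant subbundle $\cK$
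that is annihilated by $\omega$ along $\Lambda$. This is done first over
four half-planes. The four bundles are then shown to agree and to contain
$y$, and finally $\cK$ is shown to be defined over $\cE[m]$. Two results
from complex analysis are needed.

\begin{prop}[{\cite{Gra}}]\label{prop:grauert}
Every holomorphic vector bundle over the product of a disc and an annulus is
trivial.
\end{prop}

\begin{prop}[{\cite[Thm.2.5.10]{Hor}, \cite{KS}}]\label{prop:tube}
If $B\subset\R^2$ is open and connected with convex hull $\R^2$, then every
meromorphic function on $\R^2+\imath B$ extends meromorphically to $\C^2$.
\end{prop}

The first is a case of the Oka--Grauert principle. The second combines
Bochner's tube theorem with the fact that meromorphic functions extend to
the envelope of holomorphy.

\subsection*{A uniqueness lemma}

Let $\gamma\mapsto M_\gamma$ be a homomorphism $\Z^2\to GL_v(\C)$, and
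$\omega_0\in\C^{1\times v}$. Call $(\omega_0,M_\gamma)$ \emph{faithful} if
$g=0$ is the only exponential polynomial $g:\C\to\C^v$ with
\begin{equation}\label{eq:faith}
\omega_0M_\gamma^{-1}g\bigl(\xi(\gamma)\bigr)=0\qquad\forall\gamma\in\Z^2\,.
\end{equation}
The proof of the next lemma is a variant of the method of P\'olya peaks.

\begin{lem}\label{lem:unique}
Let $\cD=\cD(m_0)$ with $m_0\in\C$. Let $Y:\cD\to\C^{v\times v'}$ be
holomorphic in $s$, of at most exponential growth in $m$, and such that
$$
Y(w+\gamma)=M_\gamma(w)Y(w)M'_\gamma(w)^{-1}\qquad
\mbox{whenever }w,w+\gamma\in\cD\,.
$$
Assume that the invertible matrices $M_\gamma(w)$, $M'_\gamma(w)$ converge
uniformly as $m\to\infty$, to homomorphisms $M_\gamma$, $M'_\gamma$ on
$\Z^2$. If $(\omega_0,M_\gamma)$ is faithful and $\omega_0Y=0$ on
$\cD\cap\Lambda$, then $Y=0$.
\end{lem}

\begin{proof}
If $Y(m,\cdot)=0$ for one $m$ then the same is true for all $m$, by the
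functional equation and the identity theorem. Suppose it is true for none.
Write $t=\Im s$, so that $t=\Im\kappa\,\Re m+O(1)$ on $\cD$. Let $\cD'$ be
the part of $\cD$ where $\xi$ lies in the compact set
$\xi\bigl([-1,1]^2\bigr)$.

For $\nu\in\N$ and $\lambda>0$, the function
$|Y(w)|\exp(\lambda t-t^2/\nu)$ attains its maximum over $\cD'$ at some
point $w_\nu=(m_\nu,s_\nu)$. Take $\lambda$ so large that $\Re m_\nu\ge\nu$.
With $t_\nu=\Im s_\nu$, choose $l\in\Z$ such that
$|2\pi l-\lambda+2t_\nu/\nu|\le\pi$. Then
$\widetilde Y_\nu(w)=Y(w)\,e\bigl(l(s_\nu-s)\bigr)/|Y(w_\nu)|$ satisfies
$|\widetilde Y_\nu(w_\nu)|=1$ and
$$
|\widetilde Y_\nu(w)|\le\exp\bigl(\pi|t-t_\nu|+(t-t_\nu)^2/\nu\bigr)
\qquad\forall w\in\cD'\,.
$$
The scalar factor is $\Z^2$-periodic, so $\widetilde Y_\nu$ obeys the same
functional equations as $Y$. These equations extend the bound from $\cD'$ to
$\cD$, up to a constant factor and a bounded change of $t$.

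By Montel's Theorem, a subsequence of
$\widetilde Y_\nu\bigl(w+(m_\nu,\kappa m_\nu)\bigr)$ converges locally
uniformly on $\{m\in\Z,\ \xi\in\Omega\}$. The limit $Y_\infty$ satisfies
$$
Y_\infty(w+\gamma)=M_\gamma Y_\infty(w)M_\gamma'^{-1}\,,\qquad
|Y_\infty(w)|\le Ke^{K|m|}
$$
for some $K$. Moreover $Y_\infty(0,\cdot)\ne0$, and $\omega_0Y_\infty=0$ on
$\Lambda$. The functional equation extends $Y_\infty$ to $\Z\times\C$, and
$g(\xi)=Y_\infty(0,\xi)$ is entire of exponential type. By (E1), $g$ is an
exponential polynomial. Since $(0,\xi(\gamma))-\gamma\in\Lambda$ for every
$\gamma$, each column of $g$ satisfies (\ref{eq:faith}). Hence $g=0$, a
contradiction.
\end{proof}

\subsection*{The system over a half-plane}

The following algebras of Laplace transforms are standard in the theory of
Borel summation; cf.\ \cite{Cos}. Fix $\delta>0$, and let $\Sigma$ be the open
$\delta$-neighbourhood of $[0,\infty)$ in $\C$. For $R\ge1$ let $\cQ_R$
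consist of all functions
$$
f(m)=f(\infty)+\int_0^\infty e^{\imath m\sigma}\hat f(\sigma)\,{\rm d}\sigma
\qquad(\Im m>R)
$$
for which $\hat f$ is holomorphic on $\Sigma$ and
$$
\|f\|:=|f(\infty)|+\frac8R\sup\nolimits_{\sigma\in\Sigma}
|\hat f(\sigma)|e^{-R|\sigma|}(1+R|\sigma|)^2<\infty\,.
$$
Products correspond to convolutions along segments from $0$, and
$\int_0^a(1+t)^{-2}(1+a-t)^{-2}{\rm d}t\le8(1+a)^{-2}$. Hence $\cQ_R$ is a
Banach algebra, and $|f(m)|\le\|f\|$. It has three further properties.
\begin{itemize}
\item[(Q1)] The shifts $f\mapsto f(\cdot\pm1)$ multiply $\hat f$ by
$e^{\pm\imath\sigma}$, and so have norm at most $e^\delta$.
\item[(Q2)] $\|\eta\|\le12/R$. Thus a convergent power series $f$ in $\eta$
belongs to $\cQ_R$ for large $R$, with $\|f-f(\infty)\|=O(1/R)$.
\item[(Q3)] Integration by parts gives each $f$ an asymptotic expansion in
$\C[[\eta]]$ as $m\to\infty$, uniformly for $\Im m\ge R+1$ and
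$\|f\|\le1$. Apart from $f(\infty)$, the coefficients are non-zero multiples
of the Taylor coefficients of $\hat f$ at $0$. Hence the expansion determines
$f$.
\end{itemize}
For matrices over $\cQ_R$, an operator norm replaces $|\cdot|$ in the
definition of $\|\cdot\|$. Put
$$
\zeta=e(\xi)\,,\qquad q=e(-\kappa)\,,\qquad
\cU_R=\{w:\Im m>R,\ \xi\in\Omega\}\,.
$$
Note that $|q|>1$, and that translation by $(1,0)$ maps $(m,\zeta)$ to
$(m+1,q\zeta)$. Given an invertible matrix function $C(m)$, let
$C_\gamma(m)$ be the cocycle determined by $C_{(1,0)}=C$ and $C_{(0,1)}=1$.

\begin{lem}\label{lem:gauge}
For suitable $\delta$ and $R$ there are holomorphic maps $G(w)$ and $C(m)$
from $\cU_{R+1}$ to $GL_r(\C)$ with the following properties:
\begin{enumerate}
\item $A_\gamma(w)G(w)=G(w+\gamma)C_\gamma(m)$ whenever
$w,w+\gamma\in\cU_{R+1}$;
\item The entries of $C$, $G|_\Lambda$, and $\omega|_\Lambda$ lie in $\cQ_R$,
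and all eigenvalues of $C_0=C(\infty)$ have modulus in $[1,|q|)$;
\item $G$ has a uniform asymptotic expansion $\sum_{k\ge0}G_k(\xi)\eta^k$,
where the $G_k$ have entries in $\cE$, and $G_0=e^{\xi\Theta}$ for a constant
matrix $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=A_{(1,0)}$ and $B=A_{(0,1)}$. Their values $A_0$ and $B_0$ at
infinity commute. Choose a logarithm $\Theta$ of $B_0$ separately on each
joint generalized eigenspace, so that it commutes with $A_0$, and put
$C_0=e^{\kappa\Theta}A_0$. A change of branch multiplies the corresponding
eigenvalue of $C_0$ by a power of $q$. Thus all eigenvalues can be given
modulus in $[1,|q|)$. Choose a norm on $\C^r$ and $\delta>0$ such that
\begin{equation}\label{eq:gap}
e^\delta\,\|C_0\|\,\|C_0^{-1}\|<|q|\,.
\end{equation}

Fix $\rho$ with $\rho^{-1}<|\zeta|<\rho$ on $\Omega$. Let $\xi$ range over a
large square centred at $0$, and $\eta$ over a small disc. Gluing the fibres
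over $(\eta,\xi)$ and $(\eta,\xi+1)$ by $B$ defines a vector bundle over the
product of a disc and an annulus. By Proposition \ref{prop:grauert} there is
a holomorphic invertible $\Gamma(\eta,\xi)$ with
$\Gamma(\eta,\xi+1)=B\,\Gamma(\eta,\xi)$. After multiplying on the right by a
$1$-periodic function of $\xi$, it may be assumed that
$\Gamma(0,\xi)=e^{\xi\Theta}$. By the cocycle identity,
$\Gamma\bigl(w+(1,0)\bigr)^{-1}A(w)\Gamma(w)$ is $1$-periodic in $\xi$, and
it equals $C_0$ at $\eta=0$. If the square is large enough then, by (Q2), it
has the form $C_0+E$ with
$$
E=\sum\nolimits_{l\in\Z}E_l(m)\zeta^l\,,\qquad
\|E\|_\rho:=\sum\nolimits_l\|E_l\|\rho^{|l|}=O(1/R)\,.
$$

Now seek $G=\Gamma\cdot(1+h)$ and $C=C_0+D(m)$, where
$h=\sum_{l\ne0}h_l(m)\zeta^l$. With $h^+(m,\zeta)=h(m+1,q\zeta)$, the
equation in (i) for $\gamma=(1,0)$ reads
\begin{equation}\label{eq:fix}
h^+C_0-C_0h+D=E+Eh-h^+D\,.
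\end{equation}
Give $(h,D)$ the norm $\|D\|+\sum_l\|h_l\|\rho^{|l|}\max\{1,|q|^l\}$. In the
mode $l\ne0$, the left side of (\ref{eq:fix}) is
$h_l\mapsto q^lh_l(\cdot+1)C_0-C_0h_l$. By (Q1) and (\ref{eq:gap}), this map
is inverted by a Neumann series, the first term dominating for $l>0$ and the
second for $l<0$. The inverse has norm $O(1/\max\{1,|q|^l\})$, uniformly in
$l$ and $R$.

Thus the left side of (\ref{eq:fix}) is an isomorphism onto the Banach
algebra with norm $\|\cdot\|_\rho$, and its inverse is bounded independently
of $R$. For large $R$, the contraction principle yields a solution $(h,D)$
of norm $O(1/R)$. Since $E$ vanishes at $m=\infty$, so do $h$ and $D$. This
gives (ii), and (i) for $\gamma=(1,0)$ and $\gamma=(0,1)$. The general case
of (i) follows because $\Omega$ is a parallelogram with sides along the
images of these two vectors.

By (Q3), $G$ has an expansion with holomorphic coefficients $G_k$ on
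$\Omega$, and $G_0=e^{\xi\Theta}$. Assume that $G_0,\ldots,G_{k-1}$ are
exponential polynomials. Comparing coefficients in (i) shows that
$$
G_k(\xi+1)-B_0G_k(\xi)\qquad\mbox{and}\qquad
G_k(\xi-\kappa)-A_0G_k(\xi)C_0^{-1}
$$
are exponential polynomials as well. Choose a polynomial $\chi\ne0$ such that
$\chi({\rm d}/{\rm d}\xi)$ annihilates both. Then
$g=\chi({\rm d}/{\rm d}\xi)G_k$ solves the two homogeneous equations, whose
constant coefficient operators commute. Hence $g$ extends to an entire
function of exponential type. By (E1), $g$ is an exponential polynomial, and
therefore so is $G_k$.
\end{proof}

\begin{lem}\label{lem:bundle}
For large $R$ there are $1\le v\le r$ and bounded holomorphic matrices $\Pi$
and $\Psi$ on $\cU_R$, of full rank and of sizes $v\times r$ and
$r\times(r-v)$, such that $\cK:=\ker\Pi=\operatorname{im}\Psi$ and:
\begin{enumerate}
\item $\Pi(w+\gamma)A_\gamma(w)=M_\gamma(w)\Pi(w)$ and
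$A_\gamma(w)\Psi(w)=\Psi(w+\gamma)M'_\gamma(w)$, where $M_\gamma(w)$ and
$M'_\gamma(w)$ are invertible and converge uniformly, as $m\to\infty$, to
homomorphisms $M_\gamma$ and $M'_\gamma$ on $\Z^2$;
\item With $\omega_0=(1,0,\ldots,0)$, the identity $\omega_0\Pi=\omega$ holds
on $\Lambda$, and $(\omega_0,M_\gamma)$ is faithful;
\item $\cK$ is the kernel of a $v\times r$ matrix that has a uniform
asymptotic expansion in powers of $\eta$ with coefficients over $\cE$, the
coefficient of $\eta^0$ having rank $v$ for all $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $G$ and $C$ from Lemma \ref{lem:gauge}, and let $\F$ be the field of
fractions of the algebra $\cQ_R$ used there. By (Q3), $\F$ embeds in
$\C((\eta))$. Each non-zero element of $\F$ is holomorphic and zero-free for
large $|m|$ in a half-plane, and is asymptotic to its Laurent series. Below,
$R$ is increased as needed to avoid the zeros and poles of finitely many such
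elements.

For a row $a(m)$ let $(\mathsf Ta)(m)=a(m+1)C(m)$, and put
$a_0=(\omega G)|_\Lambda\ne0$. Let $v$ be the dimension over $\F$ of the span
of all $\mathsf T^ia_0$, $i\ge0$. The matrix $V$ with rows
$a_0,\ldots,\mathsf T^{v-1}a_0$ then has rank $v$, and
$$
V(m+1)C(m)=M(m)V(m)
$$
with a companion matrix $M(m)$ over $\F$.

To see that $M(m)$ converges, consider the $\C[[\eta]]$-submodule $\cN$ of
$\C[[\eta]]^{1\times r}$ generated by the expansions of all
$\mathsf T^ia_0$. It is free of rank $v$. On $\cN/\eta\cN$, the operator
$\mathsf T$ is $\C$-linear with cyclic vector $a_0$. By Nakayama's Lemma the
rows of $V$ form a basis of $\cN$, so $M(m)$ has a finite limit $M_0$, which
is the matrix of $\mathsf T$ on $\cN/\eta\cN$. If $\chi$ is the characteristic
polynomial of $C_0$, then $\chi(\mathsf T)$ raises the order in $\eta$ of
every row. For large $n$, therefore,
$$
\chi(\mathsf T)^n\cN\subset\cN\cap\eta^n\C[[\eta]]^{1\times r}
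\subset\eta\cN\,.
$$
Hence every eigenvalue of $M_0$ is an eigenvalue of $C_0$. In particular,
$M_0$ is invertible.

Choose a $v\times v$ submatrix $V_J$ of $V$ whose determinant has minimal
order in $\eta$. By Cramer's rule, $\widetilde V=V_J^{-1}V$ has an expansion
in $\C[[\eta]]$, and it contains the identity in the columns $J$. Let $N(m)$
be the basis matrix of $\ker\widetilde V$ that contains the identity in the
remaining rows. Then $N$ converges, and $C(m)N(m)=N(m+1)M'(m)$ with a matrix
$M'(m)$ that converges to an invertible limit. Put
$$
\Pi=VG^{-1}\,,\qquad\Psi=GN\,.
$$
Now (i) holds with the cocycles generated by $M(m)$ and $M'(m)$, and (iii)
holds with the matrix $\widetilde VG^{-1}$. Also, $\omega_0\Pi=\omega$ on
$\Lambda$.

It remains to check faithfulness, where $M_\gamma=M_0^i$. The space of
exponential polynomials satisfying (\ref{eq:faith}) is invariant under the
commuting operators $g\mapsto M_\gamma^{-1}g(\cdot+\xi(\gamma))$, and each
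orbit spans a finite-dimensional space. If this space is non-zero, it
contains a common eigenvector $g$. From $\gamma=(0,1)$ it follows that
$g=e^{\tau\xi}\sum_lg_l\zeta^l$, a finite sum with $g_l\in\C^v$. From
$\gamma=(1,0)$ it follows that $M_0g_l=\mu q^lg_l$ for some $\mu$ and all
$l$. By Lemma \ref{lem:gauge}(ii), only one $g_l$ is non-zero. It is an
eigenvector of a companion matrix, so its first coordinate is non-zero. This
contradicts $\omega_0g(0)=0$.
\end{proof}

\subsection*{Gluing and algebraization}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
\emph{Step 1: The four bundles agree and contain $y$.} The change of
coordinates $(m,s)\mapsto(s,-m)$ preserves $\Z^2$, $\cR$, and the region
$\{\xi\in\Omega\}=\Lambda+(-2,2)^2$. It replaces $\kappa$ by $-1/\kappa$,
which again has positive imaginary part, and $\xi$ by $\xi/\kappa$. It
therefore does not affect $\cE$ or the notion of faithfulness. Lemma
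\ref{lem:bundle} thus provides $\Pi_n,\Psi_n,\cK_n$, $n=1,\ldots,4$, over the
four parts of $\{\xi\in\Omega\}$ where, respectively,
$$
\Im m>R\,,\qquad\Im s>R\,,\qquad\Im m<-R\,,\qquad\Im s<-R\,.
$$
Only cyclically consecutive parts overlap, and the overlaps are convex.

If $\Im m_0>R$ and $\Re m_0$ is large, then $\cD(m_0)$ lies in the first two
parts. There $Y=\Pi_1\Psi_2$ satisfies the hypotheses of Lemma
\ref{lem:unique}, since $\omega_0Y=\omega\Psi_2=\omega_0\Pi_2\Psi_2=0$ on
$\Lambda$. So $\Pi_1\Psi_2=0$ there, and likewise $\Pi_2\Psi_1=0$. By the
identity theorem, $\cK_1=\cK_2$ on the entire overlap. The other overlaps are
treated in the rotated coordinates. The outcome is a holomorphic subbundle
$\cK$, of corank $v$, over
$$
\cU=\{w:\xi\in\Omega,\ \max\{|\Im m|,|\Im s|\}>R\}\,.
$$
It satisfies $\cK(w+\gamma)=A_\gamma(w)\cK(w)$ whenever $w,w+\gamma\in\cU$,
and $\omega\cK=0$ on $\cU\cap\Lambda$.

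For large $m_1\in\N$, the set $\cD(m_1)$ lies in the second part. Lemma
\ref{lem:unique}, applied to $Y=\Pi_2y$, shows that $y(w)\in\cK(w)$ on
$\cD(m_1)$.

\emph{Step 2: $\cK$ is rational in $m$.} The set $\cU$ contains all $w$ with
$\xi\in\Omega$ and $|m|$ large. By Lemma \ref{lem:bundle}(iii), $\cK$
converges uniformly as $m\to\infty$ in each of the four parts, and the limits
agree because the overlaps are unbounded. By Riemann's extension theorem,
$\cK$ is holomorphic at $\eta=0$. Choose a set $J$ of $v$ columns such that,
near $(\eta,\xi)=(0,0)$, the bundle $\cK$ is the kernel of a holomorphic
$v\times r$ matrix $P$ containing the identity in the columns $J$. Then $P$
is meromorphic on $\cU$. Again by (iii), its Taylor coefficients in $\eta$
have entries in the field of fractions $\cE'$ of $\cE$.

On $\cU+\gamma$, consider the row space of
$P(w-\gamma)A_\gamma(w-\gamma)^{-1}$. By invariance and the cocycle
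identity, these meromorphic families of spaces agree on overlaps. The
connected sets $\cU+\gamma$ cover the connected tube
$\{\max\{|\Im m|,|\Im s|\}>R\}$. By the identity theorem, the minor in the
columns $J$ does not vanish identically on any of them. Hence $P$ extends
meromorphically to the tube and, by Proposition \ref{prop:tube}, to $\C^2$.
For each $\gamma$, the meromorphic matrices $P(w)$ and
$P(w+\gamma)A_\gamma(w)$ have the same row space.

Let $f=\sum_kf_k(\xi)\eta^k$ be an entry of $P$. For each small $\xi$, the
function $f(\cdot,\xi)$ is meromorphic on $\C$ and holomorphic at infinity,
hence rational. Its degree is at most some fixed $n$ for uncountably many
$\xi$. For these $\xi$, the Hankel matrix
$\bigl(f_{k+l+1}(\xi)\bigr)_{k\ge0,\,0\le l\le n}$ has rank at most $n$, and
so its maximal minors vanish identically. Thus $(f_k)$ satisfies a linear
recurrence over $\cE'$, and $f\in\cE'(m)$.

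\emph{Step 3: Restriction to $\Lambda$.} Choose
$\Delta\in\cE[m]\setminus\{0\}$ such that $\Delta P$ has entries in $\cE[m]$.
By (E2) there is $\gamma$ such that $\Delta$ does not vanish identically on
$\Lambda+\gamma$. Since $A_\gamma\in GL_r(\cR)$, its entries have a common
polynomial denominator $\Delta_1$ that does not vanish identically on
$\Lambda$. The matrix
$$
P^*(w)=\Delta_1(w)\,(\Delta P)(w+\gamma)\,A_\gamma(w)
$$
has entries in $\cE[m]$, annihilates $\cK$ on $\cU$, and has rank $v$ at all
but finitely many points of $\Lambda$. As $\omega\cK=0$ on $\cU\cap\Lambda$,
the row $\omega|_\Lambda$ is a combination over $\C(m)$ of the rows of
$P^*|_\Lambda$. Clearing denominators yields $Q\ne0$ and a combination $\ell$
over $\C[m]$ of the rows of $P^*$ with $\ell=Q\omega$ on $\Lambda$. Since
$\ell\cK=0$, Step 1 gives $\ell y=0$ on $\cD(m_1)$.
\end{proof}

\section{Resonance precludes uniform distribution}\label{sec5}

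Let $(F_1,p_1),\ldots,(F_J,p_J)$ be pairs. Changing the signs of $\alpha$ and
of all $p_j$ conjugates each $W_n$, so assume $\alpha>0$. Put
$\kappa=\pi\imath\alpha$, and use the notation of Section \ref{sec4}. Regard
$\Phi_j=F_j^2$ as a Laurent polynomial in $z=(e(x_1),\ldots,e(x_L))$, and
define
$$
I(m,s)=\sum\nolimits_{j=1}^J\int_{\T^L}z^{mp_j}\Phi_j^{\,s}\,{\rm d}x
\qquad(m\in\Z,\ \Re s\ge0)\,.
$$
This function is continuous in $s$, and holomorphic for $\Re s>0$. Moreover,
$$
I(n,\kappa n)=\sum\nolimits_jW_n(F_j,p_j)\,,\qquad
I(m,k)=\sum\nolimits_j\CT\bigl(z^{mp_j}\Phi_j^k\bigr)\quad(k\in\Z^+)\,.
$$
It is well known that such integrals satisfy finite systems of difference
equations; see \cite{LS}. The additional regularity required by Theorem
\ref{thm:lift} comes from a standard argument with logarithmic de Rham
complexes, for which see \cite[\S2]{EV}.

\begin{lem}\label{lem:rel}
Assume that $I(n,\kappa n)=0$ for all large $n\in\N$. Then there exist
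$Q\in\C[m]\setminus\{0\}$ and finitely many $g_\gamma\in\cE[m]$,
$\gamma\in\Z\times\Z^+$, all vanishing on $\Lambda$, such that
\begin{equation}\label{eq:rel}
Q(m)I(w)=\sum\nolimits_\gamma g_\gamma(w)I(w+\gamma)
\end{equation}
for all large $m\in\N$ and all $s$ with $\Re s>0$.
\end{lem}

\begin{proof}
Let $Y$ be the disjoint union of the smooth affine varieties
$\{z\in(\C^*)^L:\Phi_j(z)\ne0\}$. Let $Z$ and $\Phi$ be the invertible
functions on $Y$ that equal $z^{p_j}$ and $\Phi_j$ on the $j$-th component,
and put $\varpi={\rm d}\log z_1\wedge\ldots\wedge{\rm d}\log z_L$. Let $\cV$
be the $L$-th cohomology of the complex of regular forms on $Y$ with
coefficients in $\C(m,s)$ and differential
$$
\nabla={\rm d}+(m\,{\rm d}\log Z+s\,{\rm d}\log\Phi)\wedge\,.
$$
For $\gamma=(i,j)$, the substitution $w\mapsto w+\gamma$ followed by
multiplication with $Z^i\Phi^j$ induces a semilinear bijection $S_\gamma$ of
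$\cV$. Put $e_\gamma=[Z^i\Phi^j\varpi]$, so that
$S_\gamma e_{\gamma'}=e_{\gamma+\gamma'}$.

For large $\Re s$, the product of $Z^m\Phi^s$ with a given regular form
extends by zero to a $C^1$ form on the tori. By Stokes' Theorem and analytic
continuation, a relation $\sum a_\gamma e_\gamma=0$ with
$a_\gamma\in\C(m,s)$ therefore implies
\begin{equation}\label{eq:per}
\sum\nolimits_\gamma a_\gamma(w)I(w+\gamma)=0
\end{equation}
for all large $m\in\N$, on the half-plane of those $s$ for which all terms
are meromorphic.

The $\cR$-module $\cM=\sum_\gamma\cR e_\gamma$ is finitely generated. To see
this, choose a smooth projective compactification $\overline Y$ whose
boundary $D=\sum D_k$ has simple normal crossings. Call $D_k$ \emph{active}
if $Z$ or $\Phi$ has non-zero order along it. For an effective divisor
$E=\sum n_kD_k$ supported on active components, consider the complex
$\cC(E)=\Omega^\bullet_{\overline Y}(\log D)(E)\otimes_\C\cR$ with
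differential $\eta\nabla$. Its hypercohomology is finitely generated over
$\cR$, because $\overline Y$ is projective.

Let $D_k$ be active, let $t$ be a local equation for $D_k$ in coordinates
adapted to $D$, and let $\iota$ be contraction with $t\partial_t$. By
Cartan's formula, $\eta(\iota\nabla+\nabla\iota)$ acts on
$\cC(E+D_k)/\cC(E)$ as multiplication by
$$
\ord_{D_k}Z+\frac sm\ord_{D_k}\Phi-\eta(n_k+1)\,.
$$
This is a unit of $\cR$, because $\kappa\notin\Q$. Hence the quotient is
acyclic, and $\cC(0)\to\cC(E)$ is a quasi-isomorphism for every such $E$.
Each $Z^i\Phi^j\varpi$ is a global section of top degree of some $\cC(E)$.
Consequently $\cM$ lies in the image of $\mathbb H^L(\cC(0))$ in $\cV$, and
it is finitely generated since $\cR$ is Noetherian.

If $\cM=0$ then $I=0$ for large $m$, and there is nothing to prove.
Otherwise, since $\cR$ is a regular local ring of dimension two, the
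reflexive hull $\cM^{**}\subset\cV$ is free, and $\cM^{**}/\cM$ has finite
length. Both modules are invariant under all $S_\gamma$. Let
$f=(f_1,\ldots,f_r)^\top$ be a basis of $\cM^{**}$. The equations
$S_\gamma f=A_\gamma f$ and $e_0=\omega f$ define a system. Moreover,
$f_\nu=\sum_\gamma a_{\nu\gamma}e_\gamma$ with
$a_{\nu\gamma}\in m^n\cR$ for some $n$. After replacing $f$ by a suitable
$S_{(0,j)}f$, only indices $\gamma=(i,j)$ with $j\ge2$ occur here.

As $\kappa$ is purely imaginary, $|\Re s|<2$ on $\cD(m_0)$ for $m_0\in\N$.
For large $m_0$, the functions
$$
y_\nu(w)=\sum\nolimits_\gamma a_{\nu\gamma}(w)I(w+\gamma)
$$
are therefore holomorphic in $s$ on $\cD(m_0)$ and grow at most polynomially
in $m$. By (\ref{eq:per}), $y(w+\gamma)=A_\gamma(w)y(w)$, and $\omega y=I$
where $\Re s>0$. By continuity, $\omega y=I=0$ on $\cD(m_0)\cap\Lambda$.

Theorem \ref{thm:lift} now gives $QI=(Q\omega-\ell)y$, where $Q\omega-\ell$
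vanishes on $\Lambda$. Insert the definition of $y$, and multiply by a common
denominator $\Delta(m,\xi)$ of the rational functions involved, chosen with
$\Delta(m,0)\not\equiv0$. Move $\bigl(\Delta(m,\xi)-\Delta(m,0)\bigr)QI$ to
the right side. This yields (\ref{eq:rel}), with $\Delta(m,0)Q$ in place of
$Q$, for $s$ in an open set, and hence for all $s$ with $\Re s>0$.
\end{proof}

Write $g_\gamma=\sum_\tau g_{\gamma\tau}(m,\xi)e^{\tau\xi}$ with polynomials
$g_{\gamma\tau}$, so that $\sum_\tau g_{\gamma\tau}(m,0)=0$. With
$X_\tau=e^{-\kappa\tau}$ and $Y_\tau=e^\tau$, relation (\ref{eq:rel}) reads,
for all large $m\in\N$ and all $k\in\N$,
\begin{equation}\label{eq:int}
Q(m)I(m,k)=\sum\nolimits_{\gamma,\tau}X_\tau^mY_\tau^k\,
g_{\gamma\tau}(m,k-\kappa m)\,I\bigl((m,k)+\gamma\bigr)\,.
\end{equation}
Let $\fA\subset\C$ be the ring generated by $\kappa$, all $X_\tau$ and
$Y_\tau$, the coefficients of $Q$, $g_{\gamma\tau}$, and $\Phi_j$, and the
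inverses of those of these numbers that are non-zero. Then (\ref{eq:int}) is
an identity in the finitely generated ring $\fA$, and it persists under every
homomorphism.

The remaining ingredient is a familiar property of constant terms over a
finite field $\F_q$; see e.g.\ \cite{MV}, and \cite{Wil} for a recent use of
such congruences together with Proposition \ref{prop:DvdK}. (From here on,
$q$ denotes a prime power.) If $G$ and $G'$ are Laurent polynomials over
$\F_q$ then $G'(z)^{q^n}=G'(z^{q^n})$. Hence
\begin{equation}\label{eq:lucas}
\CT\bigl(G\,G'^{\,q^n}\bigr)=\CT(G)\CT(G')
\end{equation}
as soon as $q^n$ exceeds the absolute values of all exponents in $G$.

\begin{proof}[Proof of Theorem \ref{thm:key}]
Only (ii)$\Rightarrow$(i) remains. Nonresonant pairs contribute nothing, so
suppose that $J\ge1$, that all pairs are resonant, and that (ii) holds. Then
(\ref{eq:int}) is available.

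The Newton polytope of $\Phi_1$ is symmetric about $0$, and $p_1$ lies in its
linear span. It therefore contains $-p_1/\rho$ for all large $\rho$. Since
$\kappa$ is transcendental, Chevalley's Theorem shows that, for all but
finitely many $\rho\in\Q$, there is a homomorphism
$\fA\to\overline\Q$ with $\kappa\mapsto\rho$. Fix one for a large
$\rho=k_0/m_0$, with $k_0,m_0\in\N$. It preserves the Newton polytope of
$\Phi_1$ and does not annihilate $Q$.

The Newton polytope of $z^{m_0p_1}\Phi_1^{k_0}$ contains $0$. By Proposition
\ref{prop:DvdK}, there is a multiple $(m_1,k_1)$ of $(m_0,k_0)$, large enough
for (\ref{eq:int}), such that with $G_j=z^{m_1p_j}\Phi_j^{k_1}$,
\begin{equation}\label{eq:good}
Q(m_1)\ne0\,,\qquad\CT(G_1)\ne0\,,\qquad k_1-\kappa m_1=0
\end{equation}
in the image of $\fA$. Reduction modulo a suitable prime gives a homomorphism
$\fA\to\F_q$, of characteristic larger than $J$, under which (\ref{eq:good})
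still holds. For large $n$ let
$$
N=1+q^n+q^{2n}+\ldots+q^{(q-2)n}\,.
$$
Then $N=1$ in $\F_q$, and $N$ is divisible by $q-1$. Repeated use of
(\ref{eq:lucas}) gives $\CT(G_j^N)=\CT(G_j)^{q-1}\in\{0,1\}$.

Now evaluate (\ref{eq:int}) in $\F_q$ at $(m,k)=N(m_1,k_1)$. The left side
equals $Q(m_1)$ times an integer between $1$ and $J$, so it is non-zero. On
the right side, $X_\tau^mY_\tau^k=1$ and $k-\kappa m=0$. Since
$\sum_\tau g_{\gamma\tau}(m,0)=0$, the right side vanishes. This
contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cos}]
Let $F=\sum_j\frac12u_j(z_j+z_j^{-1})$. If $u_j=0\ne p_j$ for some $j$, then
$(F,p)$ is not resonant, and the image measure is $\lambda_\T$. Suppose that
there is no such $j$ but that all $W_n(F,p)$ vanish. Unused variables may be
deleted, each $x_j$ may be replaced by $-x_j$, and $(p,\alpha)$ may be
replaced by $\pm(2p,2\alpha)$. Thus assume that $\alpha>0$, that $u_j\ne0$
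and $p_j\ge0$ for all $j$, and that $P=\frac12\sum p_j$ is an integer. Then
(\ref{eq:int}) holds with $J=1$.

Put $v_j=u_j^2/4$. For $m,h\in\Z^+$, the multinomial theorem gives
$I(m,Pm+h)=\beta_h(m)R_h(m)$, where
\begin{align*}
\beta_h(m)&=(2Pm+2h)!\,\prod\nolimits_j\frac{(u_j/2)^{p_jm}}{(p_jm)!}\,,\\
R_h(m)&=\sum_{h_1+\ldots+h_L=h}\ \prod\nolimits_j
\frac{v_j^{h_j}}{h_j!\,(p_jm+1)\cdots(p_jm+h_j)}\,,
\end{align*}
while $I(m,k)=0$ for $0\le k<Pm$. In particular, $I(0,1)$ and $I(1,P)$ are
non-zero. Adjoin their inverses to $\fA$.

\emph{Step 1: Removing the exponentials.} Write (\ref{eq:int}) as
$\sum_\tau X_\tau^mY_\tau^kc_\tau(m,k)=0$, with the left side absorbed into
$c_0$. Each $c_\tau$ is a combination of translates of $I$ whose coefficients
are polynomials over $\fA$. More generally, suppose that
\begin{equation}\label{eq:lam}
\sum\nolimits_\tau\lambda_\tau X_\tau^mY_\tau^kc_\tau(m,k)=0
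\end{equation}
in the same range of $(m,k)$, for some $\lambda_\tau\in\fA$. Let $(m',k')$ be
$(0,1)$ or $(1,P)$. Reduce modulo any maximal ideal of $\fA$, with residue
field $\F_q$, and evaluate (\ref{eq:lam}) at $(m,k)+q^n(m',k')$ for large
$n$. By (\ref{eq:lucas}),
$$
I(m',k')\sum\nolimits_\tau\lambda_\tau X_\tau^{m+m'}Y_\tau^{k+k'}
c_\tau(m,k)=0\quad\mbox{in }\F_q\,.
$$
The maximal ideals of the finitely generated domain $\fA$ intersect in
$\{0\}$. Hence (\ref{eq:lam}) remains true when each $\lambda_\tau$ is
multiplied by $X_\tau^{m'}Y_\tau^{k'}$.

By iteration, (\ref{eq:lam}) holds with
$\lambda_\tau=Y_\tau^{n_1}(X_\tau Y_\tau^P)^{n_2}$ for all $n_1,n_2\in\Z^+$.
The map $\tau\mapsto(X_\tau,Y_\tau)$ is one-to-one, because
$\kappa\notin\Q$. By the linear independence of characters, $c_\tau=0$ for
each $\tau$. Summing over $\tau$ shows that (\ref{eq:int}) holds with all
factors $X_\tau^mY_\tau^k$ deleted. The coefficient
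$\sum_\tau g_{\gamma\tau}$ of each term on the right is then a polynomial
divisible by $k-\kappa m$.

\emph{Step 2: Evaluation on $\Lambda$.} In this relation put $k=Pm+h$ with
$h\in\N$ fixed, and divide by $\beta_h(m)$. For large $m$, each quotient
$I\bigl((m,k)+\gamma\bigr)/\beta_h(m)$ is a rational function of $m$ with
only real poles. The result is therefore an identity of rational functions.
Evaluate it at the non-real point $m=h\mu$, where $\mu=1/(\kappa-P)$. There
$k=\kappa m$, and so $Q(h\mu)R_h(h\mu)=0$. Hence
\begin{equation}\label{eq:Rh}
R_h(h\mu)=0\qquad\mbox{for all large }h\,.
\end{equation}

\emph{Step 3: Reduction to $h=1$.} The number
$S=R_1(\mu)=\sum_jv_j/(1+p_j\mu)$ is non-zero. Indeed, either $p=0$ and
$S>0$, or else the terms with $p_j>0$ have non-zero imaginary parts of equal
sign. The ring generated by $\mu$, $S^{-1}$, and all $v_j$ and
$(1+p_j\mu)^{-1}$ maps to a number field. It therefore maps to the ring
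$\Z_h$ of $h$-adic integers for every large prime $h$ that splits completely
in this field.

Under such a map, $p_jh\mu+i$ becomes a unit for $1\le i<h$, and $h$ times a
unit for $i=h$. So (\ref{eq:Rh}) persists in $\Q_h$. The terms of $R_h(h\mu)$
with all $h_j<h$ are integral. For the remaining $L$ terms, the theorems of
Fermat and Wilson give
$$
h^2R_h(h\mu)\equiv\sum\nolimits_j\frac{v_j^h}{(h-1)!^2\,(1+p_j\mu)}
\equiv S\not\equiv0\pmod h\,.
$$
This contradicts (\ref{eq:Rh}).
\end{proof}

\begin{rem}
In the proof of Theorem \ref{thm:key}, the transcendence of $\pi\alpha$ is
used only to specialize $\kappa$ to a rational number. For arbitrary $F$ and
the countably many $\alpha\ne0$ with $\pi\alpha$ algebraic, the statement of
that theorem is not decided here. Such $\alpha$ do not arise for any base
$b$, so the results of Section \ref{sec3} are unconditional.
\end{rem}

\end{document}
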